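\documentclass[letterpaper]{amsart}
\usepackage{times}
\usepackage{amssymb}
\usepackage{cleveref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}_\cA}
\newcommand{\X}{\mathcal{X}_\cA}
\newcommand{\Jbar}{\overline{\mathcal{J}}_\cA}
\newcommand{\Xbar}{\overline{\mathcal{X}}_\cA}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Chiral Joint Image Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
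We give a short, self-contained proof of the semialgebraic description of the chiral joint image due to Agarwal, Pryhuber, Sinn and Thomas. It rests on one factorization, valid whenever the viewing lines meet, even at infinity or at a camera center. The proof also shows that the original statement overlooks finitely many points for certain special arrangements. We determine these points exactly, and give three-view inequalities that remove them.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A camera sees only what lies in front of it. The study of this constraint, called \emph{chirality}, goes back to Hartley~\cite{Hartley}, and Werner and Pajdla~\cite{WP} worked out its effect on epipolar geometry. Agarwal, Pryhuber, Sinn and Thomas~\cite{APST} defined the \emph{chiral domain} of any number of cameras, and called its image the \emph{chiral joint image}. Their main theorem on this set~\cite[Theorem~5]{APST} says that, up to explicit boundary pieces, it is cut out of the closure of Triggs' joint image~\cite{Triggs} by biquadratic inequalities on pairs of views.

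The proof in~\cite{APST} is the only one we know. It uses six lemmas (Lemmas~1--3 and~6--8 there), a description of the chiral domain, and a description of the closure of the joint image that relies on Trager, Hebert and Ponce~\cite[Proposition~1]{THP}. Signs are first computed for world points off a baseline. Points on a baseline are then handled through a third camera, and the image points that arise from camera centers need a separate calculation and case analysis.

In this paper we replace these steps by one identity. Whenever the viewing lines of a tuple of image points have a common point $\bq$, each of the biquadratic polynomials equals a defining polynomial of the chiral domain, evaluated at $\bq$, times a nonnegative weight. The weight vanishes exactly when the viewing line of one camera passes through the center of the other. No position of $\bq$ is excluded, so the theorem can be read off from the identity. The closures come from compactness, and no outside result is used.

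The argument also shows that \cite[Theorem~5]{APST} needs a correction. Its formula for collinear centers is right, and we prove it as stated. Its formulas for noncollinear centers omit a finite set $F_\cA$, which is empty for generic cameras but not for all cameras (\Cref{ex:counterexample}). We prove the exact formula under the original hypotheses. This gives the original statement in every case in which it is true.

Several ingredients are borrowed. The description of the closure of the joint image by concurrent lines is familiar from~\cite{PST,THP}. \Cref{lem:domain} is \cite[Theorem~1]{APST}, and the curve in the proof of \Cref{lem:closure} is the one used in \cite[Theorem~4 and Lemma~3]{APST}. Taking cross products of the relation~\eqref{eq:triangle} is standard in triangulation. It is also the starting point of \cite[Lemma~7]{APST}, which is related there to \cite[Theorem~4]{WP}. Our contribution is to keep the weights, and not just the signs, in a form that survives on baselines and at centers.

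\Cref{sec:background} fixes notation, and \Cref{sec:domain} describes the chiral domain. In \Cref{sec:image} we state the theorem, derive it from two lemmas, and discuss the correction. \Cref{sec:summary} is a summary. The two lemmas are proved in \Cref{sec:proofs}.

\section{Background and Notation}\label{sec:background}

All projective spaces are real, and a bar denotes Euclidean closure. A point $\bq\in\P^3$ is \emph{finite} if $q_4\neq0$, and \emph{infinite} otherwise.

Throughout, $\cA=\{A_1,\dots,A_m\}$ is an arrangement of $m\ge2$ \emph{finite cameras}, that is, real $3\times 4$ matrices $A_i=\begin{bmatrix}G_i&\bt_i\end{bmatrix}$ with $\det(G_i)\ne0$. The \emph{center} $\bc_i=(-G_i^{-1}\bt_i,1)$ spans the kernel of $A_i$. We assume that the centers are distinct. The line through two centers is their \emph{baseline}. Put
\[
\ell_i(\bq):=\det(G_i)\,(A_i\bq)_3,\qquad \ell_\infty(\bq):=q_4 .
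\]
These forms are written $\mathbf{n}_i^\top\bq$ and $\mathbf{n}_\infty^\top\bq$ in~\cite{APST}. The plane $\ell_i=0$ is the \emph{principal plane} of $A_i$, and it contains $\bc_i$. The \emph{depth} of a finite point $\bq$ in $A_i$ is a positive multiple of $\ell_i(\bq)/\ell_\infty(\bq)$.

The map $\varphi_\cA(\bq)=(A_1\bq,\dots,A_m\bq)\in(\P^2)^m$ is defined away from the centers. Its image is the \emph{joint image} $\J$. To the center $\bc_j$ we attach the set
\[
E_j:=\{\bp\in(\P^2)^m : \bp_i=A_i\bc_j \text{ in $\P^2$ for all } i\ne j\}.
\]
When the centers are collinear, $\varphi_\cA$ sends their common baseline to a single point, denoted $\be$.

For $\bp=(\bp_1,\dots,\bp_m)\in(\P^2)^m$, set
\[
\ba_i:=G_i^{-1}\bp_i,\qquad \bb_{ij}:=G_i^{-1}\bt_i-G_j^{-1}\bt_j ,
\]
so that $\bc_j-\bc_i=(\bb_{ij},0)$. The $i$th \emph{viewing line} of $\bp$ is
\[
R_i:=\{\bq\in\P^3 : A_i\bq\in\R\,\bp_i\}.
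\]
It is the line through $\bc_i$ with direction $\ba_i$. Note that it includes $\bc_i$ itself.

\section{The Chiral Domain}\label{sec:domain}

\begin{definition}[\cite{APST}]
The \emph{chiral domain} $D_\cA\subseteq\P^3$ is the closure of the set of finite points that have positive depth in every camera of $\cA$.
\end{definition}

\begin{lemma}\label{lem:domain}
If $D_\cA\neq\emptyset$, then $\bq\in D_\cA$ if and only if $\ell_i(\bq)\ell_\infty(\bq)\ge0$ and $\ell_i(\bq)\ell_j(\bq)\ge0$ for all $i,j$.
\end{lemma}

\begin{proof}
The inequalities define a closed set and hold at points of positive depth, so they hold on $D_\cA$. Conversely, if they hold at $\bq$, scale $\bq$ so that $\ell_1,\dots,\ell_m,\ell_\infty$ are all nonnegative on it. Since $D_\cA\ne\emptyset$, these forms are all positive on some $\br\in\R^4$. They are then positive on $\bq+\varepsilon\br$ for every $\varepsilon>0$, so $\bq\in D_\cA$.
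\end{proof}

\section{The Chiral Joint Image}\label{sec:image}

We first recall the sets that appear in the theorem.

\begin{definition}[\cite{APST}]
The \emph{chiral joint image} is $\X:=\varphi_\cA(D_\cA)$. The set $C_\cA\subseteq(\P^2)^m$ is defined by $f_{ij}\ge0$ and $g_{ij}\ge0$ for all $i\ne j$, where
\begin{align*}
f_{ij}&:=\det(G_i)\,p_{i3}\,(\ba_i\times\ba_j)^\top(\bb_{ij}\times\ba_j),\\
g_{ij}&:=\det(G_i)\det(G_j)\,p_{i3}\,p_{j3}\,(\bb_{ij}\times\ba_i)^\top(\bb_{ij}\times\ba_j).
\end{align*}
The set $E^+_\cA$ is the union of the $E_j$ with $\bc_j\in D_\cA$. The set $E^0_\cA$ is the union of the $E_j$ with $\bc_j\in D_\cA$ and $\ell_i(\bc_j)=0$ for some $i\ne j$.
\end{definition}

Both polynomials have degree two in $\bp_i$ and in $\bp_j$, so their signs do not depend on the representatives chosen. One more set is needed for the correction.

\begin{definition}
An infinite point $\bq$ is \emph{exceptional} if both signs occur among the numbers $\ell_i(\bq)$, and the centers $\bc_i$ with $\ell_i(\bq)\ne0$ lie on a single line through $\bq$. Let $F_\cA$ be the image under $\varphi_\cA$ of the set of exceptional points.
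\end{definition}

An exceptional point is the infinite point of a baseline, so $F_\cA$ is finite.

\begin{theorem}\label{thm:main}
Let $\cA$ be an arrangement of finite cameras with distinct centers and $D_\cA\ne\emptyset$. If the centers are collinear, then
\begin{equation}\label{eq:collinear}
\Jbar\cap C_\cA=\X\cup E^+_\cA\cup\{\be\}=\Xbar\cup E^0_\cA\cup\{\be\}.
\end{equation}
If they are not collinear, then
\begin{equation}\label{eq:noncollinear}
\Jbar\cap C_\cA=\X\cup E^+_\cA\cup F_\cA=\Xbar\cup E^0_\cA\cup F_\cA,
\end{equation}
and $F_\cA$ is disjoint from the other sets in these unions. In particular, if the cameras are in general position, meaning that the centers are not collinear and $E^0_\cA=F_\cA=\emptyset$, then
\begin{equation}\label{eq:generic}
\Jbar\cap C_\cA=\Xbar .
\end{equation}
\end{theorem}

The formulas of \cite[Theorem~5]{APST} are these three with $F_\cA$ left out. A baseline can contribute to $F_\cA$ only if it is parallel to the principal plane of every camera centered off it. Hence $F_\cA=\emptyset$ for a generic arrangement of $m\geq 3$ cameras. Moreover, for noncollinear centers every point of $F_\cA$ has some $p_{k3}=0$, so the correction does not affect tuples of finite image points.

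For $S\subseteq\P^3$, let $\Phi(S)$ be the set of all $\bp$ whose viewing lines have a common point in $S$. The viewing lines of $\bp$ all pass through $\bc_j$ exactly when $\bp\in E_j$. They all pass through a point $\bq$ that is not a center exactly when $\bp=\varphi_\cA(\bq)$. Thus
\begin{equation}\label{eq:Phi}
\Phi(S)=\varphi_\cA(S)\cup\bigcup_{\bc_j\in S}E_j .
\end{equation}
We use two lemmas, both proved in \Cref{sec:proofs}.

\begin{lemma}\label{lem:closure}
We have $\Phi(\P^3)=\Jbar$ and $\Phi(D_\cA)=\X\cup E^+_\cA=\Xbar\cup E^0_\cA$.
\end{lemma}

\begin{lemma}\label{lem:identity}
Let $\bq$ be any common point of the viewing lines of $\bp$, and choose the representative $\bp_i=A_i\bq$ whenever $A_i\bq\ne0$. Then for all $i\ne j$,
\[
f_{ij}(\bp)=\rho_{ij}\,\ell_i(\bq)\,\ell_\infty(\bq),\qquad
g_{ij}(\bp)=\rho_{ij}\,\ell_i(\bq)\,\ell_j(\bq),
\]
where the weight $\rho_{ij}:=\|\bb_{ij}\times\ba_j\|^2$ is zero if and only if $\bc_i\in R_j$.
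\end{lemma}

\begin{proof}[Proof of \Cref{thm:main}]
Let $\bp\in\Jbar=\Phi(\P^3)$, and let $\bq$ be any common point of its viewing lines. By \Cref{lem:identity}, $\bp\in C_\cA$ if and only if
\begin{equation}\label{eq:star}
\bc_i\in R_j\quad\text{whenever}\quad \ell_i(\bq)\ell_\infty(\bq)<0\ \text{ or }\ \ell_i(\bq)\ell_j(\bq)<0. \tag{$*$}
\end{equation}
By \Cref{lem:domain}, there are three possibilities for $\bq$.

\smallskip
\noindent\textit{Case 1: $\bq\in D_\cA$.} No product is negative, so \eqref{eq:star} holds.

\smallskip
\noindent\textit{Case 2: $\bq\notin D_\cA$ is finite.} Then $\ell_i(\bq)\ell_\infty(\bq)<0$ for some $i$, and in particular $\bq\ne\bc_i$. Condition \eqref{eq:star} forces every viewing line to be the line through $\bq$ and $\bc_i$, so the centers are collinear and $\bp=\be$. Conversely, $\be$ satisfies \eqref{eq:star}, because each of its viewing lines contains every center.

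\smallskip
\noindent\textit{Case 3: $\bq\notin D_\cA$ is infinite.} These are the infinite points at which both signs occur among the $\ell_i(\bq)$. As $R_i$ joins $\bq$ to $\bc_i$, condition \eqref{eq:star} says that $R_i=R_j$ whenever $\ell_i(\bq)>0>\ell_j(\bq)$. This holds if and only if $\bq$ is exceptional.

\smallskip
So $\Jbar\cap C_\cA$ is the union of $\Phi(D_\cA)$, $F_\cA$ and, for collinear centers, $\{\be\}$. If the centers are collinear, an exceptional point lies on the common baseline, so $F_\cA\subseteq\{\be\}$. If they are not, the viewing lines of a tuple cannot all coincide. They then have at most one common point, so $F_\cA$ misses $\Phi(D_\cA)$. Substituting the two expressions for $\Phi(D_\cA)$ from \Cref{lem:closure} finishes the proof.
\end{proof}

The following example shows that $F_\cA$ cannot be left out, even for Euclidean cameras.

\begin{example}\label{ex:counterexample}
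For $s\in\{0,1\}$, take
\[
A_1=\begin{bmatrix}1&0&0&0\\0&1&0&0\\0&0&1&0\end{bmatrix},\quad
A_2=\begin{bmatrix}1&0&0&0\\0&-1&0&0\\0&0&-1&2\end{bmatrix},\quad
A_3=\begin{bmatrix}0&1&0&0\\0&0&1&-s\\1&0&0&1\end{bmatrix}.
\]
The centers are the noncollinear points $(0,0,0)$, $(0,0,2)$, $(-1,0,s)$ of $\R^3$. The forms $\ell_1=q_3$, $\ell_2=2q_4-q_3$ and $\ell_3=q_1+q_4$ are positive at $(0,0,1,1)$, so $D_\cA\ne\emptyset$. The set $E^0_\cA$ is empty for $s=1$ and nonempty for $s=0$.

Let $\bq=(0,0,1,0)$ and $\bp=\varphi_\cA(\bq)=\big((0,0,1),(0,0,-1),(0,1,0)\big)$. Every $\ba_i$ equals $(0,0,1)$, so every $f_{ij}$ vanishes. We have $g_{12}=g_{21}=0$ because $\bb_{12}=(0,0,2)$, and the other $g_{ij}$ vanish because $p_{33}=0$. Hence $\bp\in\J\cap C_\cA$. But the viewing lines of $\bp$ meet only in $\bq$, and $\ell_1(\bq)\ell_2(\bq)=-1$. Therefore $\bp\notin\Phi(D_\cA)=\Xbar\cup E^0_\cA$.
\end{example}

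The step that fails in~\cite{APST} is in the proof of Lemma~1 there. For a point on the baseline of $A_i$ and $A_j$, a sign is recovered from the inequalities involving a third camera $A_k$. At an infinite point with $p_{k3}=0$, those inequalities all read $0\geq 0$.

\begin{remark}
In~\cite{APST}, general position is expressed by $E^0_\cA=\emptyset$ alone. If $E^0_\cA=\emptyset$ and the centers are collinear, then \eqref{eq:collinear} and \Cref{lem:closure} show that \eqref{eq:generic} holds exactly when $\be\in\Phi(D_\cA)$, that is, when the baseline meets $D_\cA$. This can fail. Take centers $(0,0,0)$ and $(0,0,1)$, with $\ell_1=q_1-q_3$ and $\ell_2=q_1+q_3-q_4$. Then $(2,0,0,1)\in D_\cA$, but at each point of the baseline $\ell_1,\ell_2,\ell_\infty$ sum to zero without all vanishing.
\end{remark}

\begin{remark}
By \Cref{lem:closure}, $\Jbar$ is cut out by the $4\times4$ minors of the linear system $\bp_i\times A_i\bq=0$ $(1\le i\le m)$ in $\bq$. So $\Jbar$ is also the Zariski closure of $\J$, and \Cref{thm:main} holds with either closure of $\J$.
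\end{remark}

The original right-hand sides can be restored for every arrangement by adding inequalities on triples of views. Put $u_{ik}:=\det(G_i)\,p_{i3}\,(\bb_{ik}\times\ba_i)^\top(\bb_{ik}\times\ba_k)$. For distinct $i,j,k$, the product $u_{ik}u_{jk}$ has degree two in each of $\bp_i,\bp_j,\bp_k$.

\begin{theorem}\label{thm:repair}
Let $C'_\cA$ be the subset of $C_\cA$ on which $u_{ik}u_{jk}\ge0$ for all distinct $i,j,k$. Under the hypotheses of \Cref{thm:main}, formulas \eqref{eq:collinear} and \eqref{eq:noncollinear} hold with $C'_\cA$ in place of $C_\cA$ and with $F_\cA$ deleted.
\end{theorem}

\section{Summary}\label{sec:summary}

On the closure of the joint image, the inequalities defining $C_\cA$ are those of the chiral domain multiplied by nonnegative weights. A tuple that does not come from the chiral domain can satisfy them only if some weights vanish. This accounts for the point $\be$ found in~\cite{APST} and for the finite set $F_\cA$, and for nothing else.

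\section{Technical Proofs}\label{sec:proofs}

\begin{proof}[Proof of \Cref{lem:closure}]
If $S$ is closed, then so is $\Phi(S)$, since it is the projection of the compact set $\{(\bq,\bp)\in S\times(\P^2)^m:\bp_i\times A_i\bq=0\text{ for all }i\}$. With \eqref{eq:Phi}, this gives
\[
\Jbar\subseteq\Phi(\P^3)=\J\cup\bigcup_jE_j,\qquad
\Xbar\cup E^0_\cA\subseteq\Phi(D_\cA)=\X\cup E^+_\cA .
\]
For the reverse inclusions, let $\bp\in E_j$ and put $\bq_s:=\bc_j+s(\ba_j,0)$. Then $A_j\bq_s=s\bp_j$, and $A_i\bq_s\to A_i\bc_j\ne0$ for $i\ne j$. So $\varphi_\cA(\bq_s)\to\bp$ as $s\to0$, and $\bp\in\Jbar$.

If $\bp\in E^+_\cA\setminus E^0_\cA$, we can choose $j$ so that also $\ell_i(\bc_j)>0$ for all $i\ne j$. Let $s\to0$ from a side on which $\ell_j(\bq_s)=s\det(G_j)p_{j3}$ is nonnegative. By \Cref{lem:domain}, $\bq_s$ eventually lies in $D_\cA$, so $\bp\in\Xbar$.
\end{proof}

\begin{proof}[Proof of \Cref{lem:identity}]
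Put $\bv:=\bb_{ij}\times\ba_j$. The line $R_j$ passes through $\bc_j$ with direction $\ba_j$, so it contains $\bc_i$ if and only if $\bv=0$. In that case both identities read $0=0$.

Otherwise $\bq\ne\bc_i$, since $\bq\in R_j$, and so $\bp_i=A_i\bq$. Write $A_j\bq=\lambda_j\bp_j$, where $\lambda_j=0$ is allowed. From $G_i^{-1}A_i\bq-G_j^{-1}A_j\bq=q_4\bb_{ij}$ we get
\begin{equation}\label{eq:triangle}
\ba_i=\lambda_j\ba_j+q_4\bb_{ij}.
\end{equation}
Hence $\ba_i\times\ba_j=q_4\bv$ and $\bb_{ij}\times\ba_i=\lambda_j\bv$. Substitute these into $f_{ij}$ and $g_{ij}$, and use $\det(G_i)p_{i3}=\ell_i(\bq)$ and $\lambda_j\det(G_j)p_{j3}=\ell_j(\bq)$.
\end{proof}

This completes the proof of \Cref{thm:main}.

\begin{proof}[Proof of \Cref{thm:repair}]
In the setting of \Cref{lem:identity}, the same substitution gives $u_{ik}=\lambda_k\rho_{ik}\ell_i(\bq)$. Therefore
\[
u_{ik}u_{jk}=\lambda_k^2\,\rho_{ik}\,\rho_{jk}\,\ell_i(\bq)\,\ell_j(\bq).
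\]
This is nonnegative on $\Phi(D_\cA)$ and zero at $\be$. Now suppose that the centers are not collinear and that $\bq$ is exceptional. Choose $i,j$ with $\ell_i(\bq)\ell_j(\bq)<0$, and a center $\bc_k$ off their baseline. Then $\lambda_k=1$, and $R_k$ meets that baseline only in $\bq$, so $\rho_{ik}\rho_{jk}>0$. Thus $u_{ik}u_{jk}<0$ at $\varphi_\cA(\bq)$. The new inequalities therefore remove exactly $F_\cA$ from \eqref{eq:noncollinear}, and nothing from \eqref{eq:collinear}.
\end{proof}

\end{document}
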